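# An elementary proof of the Putinar–Yakubovich spectral dissection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putinar and Yakubovich proved that a finite rank perturbation of a normal operator splits into a direct sum along suitable curves, which may cross its spectrum. Their proof uses a quotient functional model, Smirnov spaces, Carleson embeddings and the $L^2$ boundedness of the Cauchy projection. We give a short proof that uses none of these. We delete a thin neighbourhood of the curves, take ordinary Riesz projections, and show by the maximum principle that they converge. The same argument proves a more general theorem.

## 1. Introduction

### Setting

Let $\mu$ be a finite positive Borel measure with compact support in $\mathbb C$. Let $N$ be multiplication by the variable on the separable Hilbert space $\mathcal H=\int^\oplus H(t)\,d\mu(t)$. Every bounded normal operator on a separable Hilbert space has this form. Consider
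$$T=N+\sum_{i=1}^m\langle\,\cdot\,,v_i\rangle u_i .$$
Put $\mathcal E=\mathbb C^m$ and define $u(t),v(t):\mathcal E\to H(t)$ by $u(t)c=\sum c_iu_i(t)$ and $v(t)c=\sum c_iv_i(t)$. Then
$$T=N+UV^*,\qquad (Uc)(t)=u(t)c,\qquad V^*x=\int v(s)^*x(s)\,d\mu(s). \tag{1}$$
The *perturbation matrix* is
$$\Psi(z)=I+\int\frac{v(t)^*u(t)}{t-z}\,d\mu(t),$$
defined wherever the integral converges absolutely.

We say that $T$ *splits along* $\Omega_1,\dots,\Omega_n$ if $\mathcal H=\mathcal H_1\dotplus\dots\dotplus\mathcal H_n$, where the $\mathcal H_j$ are closed $T$-invariant subspaces and $T_j=T|\mathcal H_j$ has spectrum in $\overline{\Omega}_j$.

### The theorem of Putinar and Yakubovich

A *scale function* is an increasing function $h\ge0$ on $[0,\infty)$, positive on $(0,\infty)$ and tending to $\infty$, with
$$\int_0^1 h(r)\,r^{-2}\,dr<\infty .$$
Fix such an $h$. A dyadic square $Q$ of side $|Q|$ is *heavy* if $\mu(Q)>h(|Q|)$. Let $\mathcal G_a(\mu)$ be the union of the concentric open squares $10Q^\circ$ over all heavy $Q$ with $|Q|\le a$.

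An *admissible domain* is a complementary component of a piecewise $C^1$ Jordan curve with the following property. Both components can be exhausted by domains whose boundaries have uniformly bounded David and Carleson constants, and these boundaries and the curve itself avoid some $\mathcal G_a(\mu)$. Of this definition we shall use only that the boundary is a rectifiable Jordan curve.

The main theorem of [PY] is the following. We use the numbering of the arXiv version.

**Theorem 1** ([PY, Theorem 3.9]). *Suppose that the $u_i$ and $v_i$ are bounded, and that $u_i(t)\in\operatorname{span}\{v_1(t),\dots,v_m(t)\}$ for all $i$ and $\mu$-a.e. $t$. Let $\mathcal B\supset\sigma(T)$ be an admissible domain, and let $\overline{\mathcal B}=\bigcup_{j=1}^n\overline\Omega_j$ with disjoint admissible domains $\Omega_j$. Suppose that $\Gamma=\bigcup_j\partial\Omega_j$ does not meet $\mathcal G_a(\mu)$ for some $a>0$, and that $\det\Psi$ has no zero on $\Gamma$. Then $T$ splits along $\Omega_1,\dots,\Omega_n$.*

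### Previous work

The proof in [PY] develops Yakubovich's treatment [Y] of smooth perturbations with planar Lebesgue spectrum. It builds a Hilbert space of Cauchy transforms over each domain and establishes trace and closed range results for these spaces. It then inverts a Toeplitz operator to obtain a quotient model of $T$, and glues the models. The final surjectivity argument is referred to [Y]. The analytic inputs are the theory of Smirnov classes, the $L^2$ boundedness of the Cauchy projection on curves, and Carleson's embedding theorem. I know of no other proof of Theorem 1.

A second line of work integrates a formal resolvent of $T$ along a curve through the spectrum. See Foiaş, Jung, Ko and Pearcy [FJKP1, FJKP2], Fang and Xia [FX], Klaja [K], and Gallardo-Gutiérrez and González-Doña [GG1, GG2]. These constructions need more decay near the curve than Theorem 1 provides. The earlier ones need $u_i\in\operatorname{ran}(N-z)$ on the curve. The one in [GG1] treats trace class perturbations of diagonal operators, and cuts along lines $\operatorname{Re}z=x_0$ for which
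$$\int\frac{\sum_i\big(\|u_i(t)\|^2+\|v_i(t)\|^2\big)}{|\operatorname{Re}t-x_0|}\,d\mu(t)<\infty. \tag{2}$$
Both requirements fail for a line through the spectrum in the most basic case of Theorem 1, where $\mu$ is area measure on a disc and $u=v$ is a small nonzero constant.

Recently Guo, Jiang, Wang and Zhu [GJWZ] used analytic capacity to show that every trace class perturbation of a subnormal operator has a nontrivial invariant subspace. This supersedes the invariant subspace application in [PY]. Their main theorems do not give a direct sum decomposition along prescribed curves.

### What is new

We give an elementary proof of the following statement, which contains Theorem 1. By a *Cauchy domain* we mean a bounded open set $\Omega$ whose boundary consists of finitely many disjoint rectifiable Jordan curves, oriented to have winding number $1$ on $\Omega$ and $0$ off $\overline\Omega$.

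**Theorem 2.** *Let $T$ be given by (1), where $\mathcal E$ is any separable Hilbert space and $u(t),v(t):\mathcal E\to H(t)$ are measurable and uniformly bounded. Let $\Omega_1,\dots,\Omega_n$ be disjoint Cauchy domains. Put $\Gamma=\bigcup_j\partial\Omega_j$ and $d(t)=\operatorname{dist}(t,\Gamma)$. Assume that:*

*(a) $\sigma(T)$ lies in the interior of $\bigcup_j\overline\Omega_j$;*

*(b) $\mu(\Gamma)=0$ and*
$$\eta(\varepsilon):=\sup_{z\in\Gamma}\int_{\{d<\varepsilon\}}\frac{d\mu(t)}{|t-z|}\longrightarrow0\qquad(\varepsilon\to0);$$

*(c) $\Psi(z)$ is invertible for every $z\in\Gamma$.*

*Then $T$ splits along $\Omega_1,\dots,\Omega_n$. Moreover, there is a constant $C$ such that $\|f(T_j)\|\le C\max_{\overline\Omega_j}|f|$ for every rational function $f$ with poles off $\overline\Omega_j$.*

Thus finite rank, the spanning condition, smoothness of the curves and the exhaustions are all unnecessary. For Theorem 1 the reader may keep $\mathcal E=\mathbb C^m$. In general, integrals of operator-valued functions against $\mu$ are understood weakly.

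From operator theory we use only two textbook facts: the Riesz–Dunford calculus, and upper semicontinuity of the spectrum in the operator norm. The other tools are Cauchy's formula, the maximum principle, the Cauchy–Schwarz inequality and dominated convergence. No result of [PY] or [Y] is used.

The idea of integrating the perturbed resolvent comes from the second line of work above. The new ingredient is identity (7). It yields a uniform bound for the Cauchy integral of the inverse perturbation matrix, and this bound replaces all the $L^2$ theory on curves.

Section 2 proves Theorem 2, and Section 3 deduces Theorem 1.

## 2. Proof of Theorem 2

Replacing $(\mu,u,v)$ by $(c^2\mu,u/c,v/c)$ for a constant $c>0$ rescales the norm of $\mathcal H$ and changes neither $T$ nor $\Psi$. So we may assume $\|u(t)\|,\|v(t)\|\le1$. By (b),
$$\kappa:=\sup_{z\in\Gamma}\int\frac{d\mu(t)}{|t-z|}<\infty ,$$
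since $\kappa\le\eta(\varepsilon)+\mu(\mathbb C)/\varepsilon$ for every $\varepsilon>0$. In particular, $\Psi$ is defined on $\Gamma$. Let $L$ be the sum of the lengths of the $\partial\Omega_j$.

### Step 1. Delete a neighbourhood of $\Gamma$

For $\delta>0$ let $X_\delta=\{d\ge\delta\}$, and let $E_\delta$ be multiplication by $1_{X_\delta}$. Since $\mu(\Gamma)=0$, we have $E_\delta\to I$ strongly as $\delta\to0$.

Let $A_\delta$ be the compression of $T$ to $E_\delta\mathcal H$. Its perturbation matrix
$$\Psi_\delta(z)=I+\int_{X_\delta}\frac{v(t)^*u(t)}{t-z}\,d\mu(t)$$
is holomorphic on $\{d<\delta\}$, and $\|\Psi_\delta-\Psi\|\le\eta(\delta)$ on $\Gamma$. Hence $\Psi$ is norm continuous on $\Gamma$. By (c) and compactness, there is $M$ such that, for all small $\delta$, $\Psi_\delta$ is invertible on $\Gamma$ and
$$\|\Psi_\delta^{-1}\|\le M\ \text{ on }\Gamma,\qquad \Psi_\delta^{-1}\to\Psi^{-1}\ \text{ uniformly on }\Gamma. \tag{3}$$

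For $z\in\Gamma$ let $R(z)$ be multiplication by $1_{X_\delta}(t)/(z-t)$, so that $\Psi_\delta(z)=I-V^*R(z)U$. Direct multiplication shows that $z-A_\delta$ is invertible, with the classical formula
$$(z-A_\delta)^{-1}E_\delta=R(z)+R(z)U\,\Psi_\delta(z)^{-1}V^*R(z). \tag{4}$$
So $\sigma(A_\delta)$ misses $\Gamma$.

Also, $A_\delta$ is an orthogonal summand of $N+E_\delta UV^*E_\delta$. This operator tends to $T$ in norm, because $\|U-E_\delta U\|^2$ and $\|V-E_\delta V\|^2$ are at most $\mu\{d<\delta\}$. By (a) and upper semicontinuity of the spectrum, we conclude that
$$\sigma(A_\delta)\subset\Omega_1\cup\dots\cup\Omega_n \tag{5}$$
for all small $\delta$. From now on $\delta$ is small enough for (3) and (5).

Fix $\Omega=\Omega_j$ and a function $f$ holomorphic near $\overline\Omega$. Write $1_\Omega f$ for the function equal to $f$ on $\Omega$ and to $0$ elsewhere. By (5), the Riesz–Dunford calculus defines
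$$\Phi_{j,\delta}(f)=(1_\Omega f)(A_\delta)E_\delta=\frac1{2\pi i}\int_{\partial\Omega}f(z)(z-A_\delta)^{-1}E_\delta\,dz .$$
We shall prove that these operators are uniformly bounded and converge strongly as $\delta\to0$. We may assume $|f|\le1$ on $\overline\Omega$.

Insert (4) in the integral. Cauchy's formula and Fubini's theorem give
$$(\Phi_{j,\delta}(f)x)(t)=1_{X_\delta}(t)\Big[(1_\Omega f)(t)\,x(t)+u(t)\int_{X_\delta}k_\delta(t,s)\,v(s)^*x(s)\,d\mu(s)\Big], \tag{6}$$
where, for $t,s\notin\Gamma$,
$$k_\delta(t,s)=\frac1{2\pi i}\int_{\partial\Omega}\frac{f(z)\Psi_\delta(z)^{-1}}{(z-t)(z-s)}\,dz .$$
For $t\ne s$ this kernel is a difference quotient:
$$k_\delta(t,s)=\frac{G_\delta(t)-G_\delta(s)}{t-s},\qquad G_\delta(w):=\frac1{2\pi i}\int_{\partial\Omega}\frac{f(z)\Psi_\delta(z)^{-1}}{z-w}\,dz .$$

### Step 2. The functions $G_\delta$ are uniformly bounded

The function $G_\delta$ is holomorphic off $\partial\Omega$ and vanishes at infinity. Put
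$$B_\delta=\sup_{w\notin\partial\Omega}\|G_\delta(w)\|.$$

First, $B_\delta$ is finite. Indeed, $F=f\Psi_\delta^{-1}$ is holomorphic near $\partial\Omega$, so $F$ and its difference quotients are bounded on a compact neighbourhood of $\partial\Omega$. For $w\notin\partial\Omega$ in that neighbourhood,
$$G_\delta(w)=1_\Omega(w)F(w)+\frac1{2\pi i}\int_{\partial\Omega}\frac{F(z)-F(w)}{z-w}\,dz .$$

Now let $w\notin\partial\Omega$ with $d(w)<\delta$, and let $z\in\partial\Omega$. By the definition of $\Psi_\delta$,
$$\frac{\Psi_\delta(w)-\Psi_\delta(z)}{z-w}=\int_{X_\delta}\frac{v(t)^*u(t)}{(t-w)(z-t)}\,d\mu(t).$$
Multiply on the right by $f(z)\Psi_\delta(z)^{-1}/(2\pi i)$ and integrate over $\partial\Omega$. This gives the key identity
$$\Psi_\delta(w)\,G_\delta(w)=(1_\Omega f)(w)\,I+\int_{X_\delta}\frac{v(t)^*u(t)\,G_\delta(t)}{t-w}\,d\mu(t). \tag{7}$$

By the maximum principle, there are points $w_k\notin\partial\Omega$ converging to some $z_0\in\partial\Omega$ with $\|G_\delta(w_k)\|\to B_\delta$. Put $w=w_k$ in (7), multiply on the left by $\Psi_\delta(w_k)^{-1}$, and let $k\to\infty$ with $\delta$ fixed. Since $\Psi_\delta(w_k)^{-1}\to\Psi_\delta(z_0)^{-1}$ and $\operatorname{dist}(z_0,X_\delta)\ge\delta$, we obtain
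$$B_\delta\le M\Big(1+\int_{X_\delta}\frac{\|G_\delta(t)\|}{|t-z_0|}\,d\mu(t)\Big).$$

Fix $\varepsilon>0$, independent of $\delta$ and $f$, with $M\eta(\varepsilon)\le\frac12$. Where $d(t)<\varepsilon$, use $\|G_\delta(t)\|\le B_\delta$. Where $d(t)\ge\varepsilon$, the definition of $G_\delta$ gives $\|G_\delta(t)\|\le ML/(2\pi\varepsilon)$. Therefore
$$B_\delta\le M+\tfrac12B_\delta+\frac{\kappa M^2L}{2\pi\varepsilon}.$$
Since $B_\delta$ is finite, it follows that
$$B_\delta\le B:=2M+\frac{\kappa M^2L}{\pi\varepsilon}. \tag{8}$$
The constant $B$ depends on neither $\delta$ nor $f$.

### Step 3. The operators $\Phi_{j,\delta}(f)$ converge

Let $t,s\notin\Gamma$. By (8), $\|k_\delta(t,s)\|\le2B/|t-s|$ for $t\neq s$. In particular, $\|k_\delta(t,s)\|\le 2B/d(t)$ when $|s-t|\ge d(t)$. The same bound holds in the disc $|s-t|<d(t)$ by the maximum principle, because $k_\delta(t,\cdot)$ is holomorphic there. Since $k_\delta$ is symmetric,
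$$\|k_\delta(t,s)\|\le\frac{2B}{\rho(t,s)},\qquad \rho(t,s):=\max\{|t-s|,\,d(t),\,d(s)\}. \tag{9}$$

We now use the familiar nearest point argument of potential theory. Let $z_t$ be a point of $\Gamma$ nearest to $t$. Then $|s-z_t|\le|s-t|+d(t)\le2\rho(t,s)$, so
$$\int\frac{d\mu(s)}{\rho(t,s)}\le2\kappa\qquad(t\notin\Gamma).$$
For $x\in\mathcal H$ put $y(t)=\int\|x(s)\|\,\rho(t,s)^{-1}d\mu(s)$. The Cauchy–Schwarz inequality and the symmetry of $\rho$ give Schur's estimate
$$\int y^2\,d\mu\le2\kappa\iint\frac{\|x(s)\|^2}{\rho(t,s)}\,d\mu(s)\,d\mu(t)\le4\kappa^2\|x\|^2 .$$
By (6) and (9),
$$\|(\Phi_{j,\delta}(f)x)(t)\|\le\|x(t)\|+2B\,y(t). \tag{10}$$
The right side lies in $L^2(\mu)$ and does not depend on $\delta$. In particular, $\|\Phi_{j,\delta}(f)\|\le C:=1+4\kappa B$.

By (3), $k_\delta(t,s)$ converges as $\delta\to0$ for all $t,s\notin\Gamma$. By (9) and dominated convergence in $s$, the right side of (6) converges for almost every $t$. By (10) and dominated convergence in $t$, it converges in $\mathcal H$.

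Dropping the normalization of $f$, we have shown that the strong limit
$$\Phi_j(f)=\lim_{\delta\to0}\Phi_{j,\delta}(f)$$
exists for every $f$ holomorphic near $\overline\Omega_j$, and that
$$\|\Phi_j(f)\|\le C\max_{\overline\Omega_j}|f|. \tag{11}$$

### Step 4. Pass to the limit

Products of uniformly bounded, strongly convergent families converge strongly. Also $E_\delta\to I$ and $A_\delta E_\delta=E_\delta TE_\delta\to T$ strongly. So the identities of the Riesz–Dunford calculus for $A_\delta$ pass to the limit:
$$\Phi_j(fg)=\Phi_j(f)\Phi_j(g),\qquad T\Phi_j(f)=\Phi_j(zf)=\Phi_j(f)T .$$
In the same way, by (5), the operators $P_j=\Phi_j(1)$ satisfy
$$P_j^2=P_j,\qquad P_iP_j=0\quad(i\ne j),\qquad P_1+\dots+P_n=I .$$
Hence $\mathcal H$ is the direct sum of the closed $T$-invariant subspaces $\mathcal H_j=P_j\mathcal H$.

The map $f\mapsto\Phi_j(f)|\mathcal H_j$ is a unital algebra homomorphism that sends $z$ to $T_j$. For $\lambda\notin\overline\Omega_j$ it therefore sends $1/(z-\lambda)$ to an inverse of $T_j-\lambda$. Thus $\sigma(T_j)\subset\overline\Omega_j$. The bound for rational functions of $T_j$ is (11). $\blacksquare$

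## 3. Proof of Theorem 1

Hypotheses (a) and (c) of Theorem 2 are immediate. We check (b) by a dyadic summation similar to that in [PY, Lemma 2.3]. Write $D(z,r)$ for the open disc of radius $r$ about $z$.

Since $h$ is increasing, $h(r)/r\le2\int_r^{2r}h(\tau)\tau^{-2}d\tau$. Therefore
$$\sum_{k\ge1}2^kh(2^{-k})<\infty. \tag{12}$$

Let $z\in\Gamma$ and $r=2^{-k}\le\min(a,\frac12)$. The disc $D(z,r)$ meets at most nine dyadic squares $Q$ of side $r$, and each of them has $z\in10Q^\circ$. Since $z\notin\mathcal G_a(\mu)$, none of them is heavy. Thus
$$\mu(D(z,r))\le9h(r).$$
In particular $\mu(\{z\})=0$. Summing over dyadic annuli gives
$$\int_{D(z,2^{-k})}\frac{d\mu(t)}{|t-z|}\le\omega_k:=18\sum_{i\ge k}2^ih(2^{-i}),$$
and $\omega_k\to0$ by (12).

The set $\Gamma$ is a finite union of rectifiable curves. So $\{d<r/2\}$ is covered by $O(1/r)$ discs $D(z,r)$ with $z\in\Gamma$, and its measure is $O(h(r)/r)$. By (12), $\mu\{d<\varepsilon\}\to0$ as $\varepsilon\to0$, and in particular $\mu(\Gamma)=0$. Finally,
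$$\eta(\varepsilon)\le\omega_k+2^k\mu\{d<\varepsilon\}.$$
Letting $\varepsilon\to0$ and then $k\to\infty$ proves (b).

If all the $\Omega_j$ are bounded, they are Cauchy domains and Theorem 2 applies.

If one of them is the exterior of its boundary curve, intersect it with a large open disc containing $\Gamma$, $\sigma(T)$ and $\operatorname{supp}\mu$. This makes it a Cauchy domain. It adds to $\Gamma$ a circle at positive distance from $\operatorname{supp}\mu$ on which $\|\Psi-I\|<1$. Conditions (a)–(c) persist, and Theorem 2 again applies. $\blacksquare$

## 4. Trace class perturbations

The following consequence is not needed for Theorem 1. It shows that condition (b) also covers the decay condition (2).

**Corollary 3.** *Let $N$ be a bounded normal operator on a separable Hilbert space, with spectral measure $E$. Let $T=N+UV^*$, where $U$ and $V$ are Hilbert–Schmidt operators, and put*
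$$\nu(S)=\|E(S)U\|_2^2+\|E(S)V\|_2^2 .$$
*Let $\Omega_1,\dots,\Omega_n$ be disjoint Cauchy domains. If (a), (b) and (c) hold, with $\nu$ in place of $\mu$ in (b), then $T$ splits along $\Omega_1,\dots,\Omega_n$.*

*Proof.* In a spectral representation of $N$, the operators $U$ and $V$ are given by Hilbert–Schmidt fields $u(t)$ and $v(t)$. Then $\nu=p\mu$, where $p=\|u\|_2^2+\|v\|_2^2$.

The spectral subspace of $N$ for the set $\{p=0\}$ reduces $T$. On it $T$ is normal, with spectrum in $\bigcup_j\overline\Omega_j$, so it splits by the spectral theorem.

On the orthogonal complement we change the measure, as in [PY, §3]. The unitary map $x\mapsto p^{-1/2}x$ replaces $(\mu,u,v)$ by $(\nu,p^{-1/2}u,p^{-1/2}v)$ and leaves $\Psi$ unchanged. The new fields are bounded, so Theorem 2 applies. $\blacksquare$

Since $|t-z|\ge d(t)$ for $z\in\Gamma$, condition (b) holds for $\nu$ whenever $1/d\in L^1(\nu)$. For a vertical cut closed up away from $\sigma(N)$, this follows from (2).
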